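\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}

\title{Schur Log-Concavity of Growing Shapes\\ and of Quantum Pascal Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guti\'errez and Krattenthaler conjectured strong Schur log-concavity for two families of sequences: Schur functions whose top rows and leftmost columns grow linearly, and diagonals of the quantum Pascal triangle. We settle both conjectures. The first is false. For rectangular increments we determine exactly when it holds, by comparing Temperley--Lieb immanants for the horizontal and the vertical ribbon in turn. We also show that it becomes true for all increments given by partitions once the top rows are far enough apart. The second conjecture is true, and our proof runs Euclid's algorithm on the slope of the diagonal.
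\end{abstract}

\tableofcontents

\section{Introduction}

Okounkov's work on log-concavity of multiplicities \cite{Ok} started a long search for inequalities $s_\mu s_\nu\le s_{\tilde\mu}s_{\tilde\nu}$. Here and below, $f\le g$ means that $g-f$ is Schur positive. Lam--Postnikov--Pylyavskyy \cite{LPP} proved the first general inequalities of this kind, using the \textit{Temperley--Lieb immanants} of Rhoades--Skandera \cite{RS05}. Speyer \cite{Sp} recently proved their conjectured generalization, and Le--Nguyen \cite{LN} extended his method to skew shapes.

The log-concavity statements in these papers average two shapes row by row or, after conjugation, column by column. Nguyen--Pylyavskyy \cite{NP26} showed that rows and columns are only two choices among many: each ribbon gives a determinantal formula, and its Temperley--Lieb immanants are Schur positive. In their language, we use the horizontal and the vertical ribbon, and we switch between them in the middle of a proof. This lets us handle shapes that grow in two directions at once.

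Call a sequence $f_0,f_1,\ldots$ \textit{strongly Schur log-concave} if $f_{n-1}f_{n+i+1}\le f_nf_{n+i}$ for all $n\ge1$ and $i\ge0$. For partitions $\lambda,\beta$ and a vector $\alpha\in\ZZ^r$, put
\[
\lambda^{(n)}=(\lambda\cup\underbrace{\beta\cup\cdots\cup\beta}_{n})+n\alpha,
\qquad
F_{n,i}=s_{\lambda^{(n)}}s_{\lambda^{(n+i)}}-s_{\lambda^{(n-1)}}s_{\lambda^{(n+i+1)}} .
\]
The operation $\cup$ merges the parts of two partitions, and a Schur function whose index is not a partition is zero.

\begin{conjecture}[Guti\'errez--Krattenthaler {\cite[\S1]{GK}}]\label{conj:shapes}
If $\ell(\lambda)\gg r$ and $\lambda_{\ell(\lambda)}\gg\beta_1$, then the sequence $s_{\lambda^{(0)}},s_{\lambda^{(1)}},\ldots$ is strongly Schur log-concave.
\end{conjecture}

They proved this for $\alpha=(k)$ and $\beta=(1^j)$, provided that $k=0$ or $k\ge\lambda_2$, and that $j=0$ or $j\ge\lambda'_2$. The case $\beta=\varnothing$ follows from \cite{Sp}. Throughout, we write $\ell=\ell(\lambda)$ and $s=\beta_1$, and we make the assumption used for the computations in \cite{GK}:
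\begin{equation}\label{eq:standing}
\ell>r,\qquad \lambda_\ell\ge s.
\end{equation}
Our first result disproves the conjecture and gives the exact threshold for rectangular increments.

\begin{thm}\label{thm:rect}
Let $\alpha=(k^r)$ and $\beta=(s^g)$ with $k,r,s,g\ge1$, and let $i\ge0$. Suppose that
\begin{equation}\label{eq:threshold}
k\ge s,\qquad\text{or}\qquad g\ge r,\qquad\text{or}\qquad (i+1)k\ge s\ \text{ and }\ (i+1)g\ge r .
\end{equation}
Then $F_{n,i}$ is Schur positive for all $\lambda$ and all $n\ge1$. If \eqref{eq:threshold} fails, then $F_{1,i}$ is not Schur positive for any rectangle $\lambda$. In particular, Conjecture \ref{conj:shapes} holds for this pair $(\alpha,\beta)$ if and only if $k\ge s$ or $g\ge r$.
\end{thm}

For general increments we prove the following. Part (4) repairs the conjecture whenever $\alpha$ is a partition: what must be large is the gaps between the top rows of $\lambda$.

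\begin{thm}\label{thm:general}
The sequence $s_{\lambda^{(0)}},s_{\lambda^{(1)}},\ldots$ is strongly Schur log-concave in each of the following cases.
\begin{enumerate}[(1)]
\item No entry of $\alpha$ is positive.
\item Every entry of $\alpha$ is either $0$ or at least $s$, and none is negative.
\item The largest part of $\beta$ occurs at least $r$ times.
\item $\alpha$ is a partition and $\lambda_u-\lambda_{u+1}\ge\max(r,s)\,\alpha_{u+1}$ for $1\le u<r$.
\end{enumerate}
Moreover, for all $\alpha$ and $\beta$, the function $F_{n,i}$ is Schur positive when $i+1\ge\max(r,s)$.
\end{thm}

Thus the conjecture holds with no further restriction when $r=1$, and also when $s=1$ and $\alpha\ge0$. We do not obtain an exact criterion for non-rectangular increments.

\begin{remark}
For a small counterexample, take $\lambda=(2,2,2)$, $\alpha=(1,1)$ and $\beta=(2)$. The coefficient of $s_{44444}$ in
\[
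F_{1,0}=s_{3322}^2-s_{222}\,s_{44222}
\]
is $-1$. Indeed, $222$ is the complement of $44222$ in the $5\times4$ rectangle, while $3322$ is not its own complement.
\end{remark}

The second conjecture concerns $SL_2$. Let $[m]=(q^m-q^{-m})/(q-q^{-1})$, and let $\qb nk$ be the quantum binomial coefficient built from these numbers, taken to be zero unless $0\le k\le n$. A Laurent polynomial is a \textit{character} if it is a nonnegative integer combination of $[1],[2],\ldots$. When all exponents have the same parity, this says that the coefficients are nonnegative, symmetric and unimodal. For Laurent polynomials, $f\le g$ means that $g-f$ is a character.

\begin{conjecture}[Guti\'errez--Krattenthaler {\cite[\S1]{GK}}]\label{conj:pascal}
For $n\ge k\ge0$, $u\ge-1$ and $w\ge0$, the sequence
$\qb{n}{k},\qb{n-u}{k+w},\qb{n-2u}{k+2w},\ldots$
is strongly Schur log-concave.
\end{conjecture}

At $q=1$, log-concavity along such lines is due to Su--Wang \cite{SW}. Coefficientwise inequalities for $q$-binomial coefficients go back to Butler \cite{Bu}, Krattenthaler \cite{Kr} and Sagan \cite{Sa}. The conjecture asks in addition for unimodality of the differences, which was proved in \cite{GK} for the rows and the columns of the triangle.

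\begin{thm}\label{thm:pascal}
Conjecture \ref{conj:pascal} is true.
\end{thm}

The proof of Theorem \ref{thm:pascal} is independent of the other two. It reduces every slope to a Jacobi--Trudi determinant of order two, by means of a transformation due to Burge \cite{Burge}.

\section{Temperley--Lieb immanants and folding}

\subsection{Complementary minors}

Place points $L_1,\ldots,L_N,R_N,\ldots,R_1$ around a circle in this order. For every noncrossing perfect matching $\tau$ of these points, Rhoades and Skandera define a polynomial $\Imm_\tau(A)$ in the entries of an $N\times N$ matrix $A$. We need only two of its properties.

Let $I,J\subseteq\{1,\ldots,N\}$ have equal size. Color $L_u$ black for $u\in I$, color $R_v$ black for $v\notin J$, and color the other points white. Let $\Theta(I,J)$ be the set of noncrossing matchings in which the two ends of every strand have different colors. Write $\Delta_{I,J}$ for the minor with rows $I$ and columns $J$, and use a bar for complements.

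\begin{thm}[{\cite[Proposition 4.3]{RS05}}]\label{thm:product}
For every $N\times N$ matrix $A$,
\[
\Delta_{I,J}(A)\,\Delta_{\bar I,\bar J}(A)=\sum_{\tau\in\Theta(I,J)}\Imm_\tau(A).
\]
\end{thm}

\begin{thm}[\cite{Ha,RS06,NP25}]\label{thm:TL}
For integers $b_1\ge\cdots\ge b_N$ and $a_1\ge\cdots\ge a_N$, all Temperley--Lieb immanants of the matrix $(h_{b_u-a_v})_{u,v=1}^N$ are Schur positive.
\end{thm}

In the language of \cite{NP26}, this is the matrix of the horizontal ribbon, with repeated rows and columns allowed. Applying the involution $\omega$ gives the same statement for the vertical ribbon.

\subsection{Folding}

We regard partitions as infinite sequences. The \textit{row differences} of a pair $(\mu,\nu)$ are the numbers $\nu_u-\mu_u$, and its \textit{column differences} are the numbers $\nu'_c-\mu'_c$.

\begin{definition}
Let $0\in S\subseteq\ZZ$. A map $\phi:S\to\ZZ$ is a \textit{contraction} if $\phi(0)=0$ and, for all $z,z'\in S$,
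\[
\phi(z)\equiv z \pmod 2,\qquad |\phi(z)-\phi(z')|\le|z-z'|.
\]
Its \textit{mirror} is the contraction $z\mapsto-\phi(-z)$. For an integer $t\ge0$, the \textit{fold at $t$} is the contraction $z\mapsto\min(z,2t-z)$.

Suppose $S$ contains the row differences of $(\mu,\nu)$. \textit{Applying $\phi$ to the rows} produces the pair $(\tilde\mu,\tilde\nu)$ with
\[
\tilde\mu+\tilde\nu=\mu+\nu,\qquad \tilde\nu_u-\tilde\mu_u=\phi(\nu_u-\mu_u).
\]
Applying $\phi$ \textit{to the columns} means doing the same to the conjugate partitions.
\end{definition}

Both $\tilde\mu_u$ and $\tilde\nu_u$ lie between $\mu_u$ and $\nu_u$. Likewise, both $\tilde\mu_u-\tilde\mu_{u+1}$ and $\tilde\nu_u-\tilde\nu_{u+1}$ lie between $\mu_u-\mu_{u+1}$ and $\nu_u-\nu_{u+1}$. Hence $\tilde\mu$ and $\tilde\nu$ are partitions.

The next lemma is a case of \cite[Theorem 5]{LPP}. We recall the argument, since it is the only positivity input for Theorem \ref{thm:rect}.

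\begin{lemma}\label{lem:fold}
Let $(\tilde\mu,\tilde\nu)$ be obtained from $(\mu,\nu)$ by applying a fold or its mirror, to the rows or to the columns. Then $s_\mu s_\nu\le s_{\tilde\mu}s_{\tilde\nu}$.
\end{lemma}

\begin{proof}
By exchanging $\mu$ and $\nu$ and applying $\omega$, it is enough to treat the fold at $t$ applied to the rows. Then
\[
\tilde\nu_u=\min(\nu_u,\mu_u+t),\qquad \tilde\mu_u+t=\max(\nu_u,\mu_u+t).
\]
Suppose $\mu$ and $\nu$ have at most $M$ parts, and let $N=2M$. Let $b$ list the numbers $\nu_u-u$ and $\mu_u+t-u$ for $1\le u\le M$, in weakly decreasing order. Let $a$ list the numbers $-v$ and $t-v$ for $1\le v\le M$, in weakly decreasing order, placing a number of the second kind first in case of a tie. Let $I$ and $J$ be the positions of the numbers $\nu_u-u$ and $-v$. For $A=(h_{b_u-a_v})$, the Jacobi--Trudi formula gives $\Delta_{I,J}(A)=s_\nu$ and $\Delta_{\bar I,\bar J}(A)=s_\mu$.

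Walk around the circle, starting at height $0$ just before $L_1$, going up by one at a black point and down by one at a white point. The height between $L_u$ and $L_{u+1}$ is the number of elements of $I$ among $1,\ldots,u$, minus the number of elements of $\bar I$. The height between $R_v$ and $R_{v+1}$ is given by the same rule with $J$ in place of $I$. The latter heights are nonpositive, because $t\ge0$.

Let $\tau\in\Theta(I,J)$. The points on one side of a strand are matched among themselves, so half of them are black. Hence the two ends of a strand are an up step and a down step between the same two heights. Now replace every height $\eta$ by $-|\eta|$. This changes the color of both ends of a strand or of neither, and it changes no $R_v$. If $\tilde I$ is the new set of black rows, we get $\Theta(I,J)\subseteq\Theta(\tilde I,J)$.

Every initial segment of $1,\ldots,N$ meets $\tilde I$ in the smaller of the two numbers of elements it has in $I$ and in $\bar I$. So the $u$-th element of $\tilde I$ is the later of the $u$-th elements of $I$ and $\bar I$, and the $u$-th element of its complement is the earlier one. The two new minors are therefore $s_{\tilde\nu}$ and $s_{\tilde\mu}$. By Theorem \ref{thm:product}, the difference $s_{\tilde\mu}s_{\tilde\nu}-s_\mu s_\nu$ is a sum of Temperley--Lieb immanants of $A$, and Theorem \ref{thm:TL} finishes the proof.
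\end{proof}

For non-rectangular increments we need arbitrary contractions.

\begin{thm}[{Speyer \cite[Corollary 1]{Sp}}]\label{thm:speyer}
Let $(\tilde\mu,\tilde\nu)$ be obtained from $(\mu,\nu)$ by applying a contraction to the rows or to the columns. Then $s_\mu s_\nu\le s_{\tilde\mu}s_{\tilde\nu}$.
\end{thm}

Speyer's hypotheses are that $\tilde\mu+\tilde\nu=\mu+\nu$, that $\tilde\mu_u$ lies between $\mu_u$ and $\nu_u$, and that $\tilde\mu_u-\tilde\mu_v$ lies between $\mu_u-\mu_v$ and $\nu_u-\nu_v$. These hold for a contraction of the rows, and the column version follows by applying $\omega$.

\section{Growing shapes}

\subsection{Arms and legs}

Let $\gamma=\beta'=(\gamma_1,\ldots,\gamma_s)$. Let $g=\gamma_s$ be the multiplicity of the largest part of $\beta$, and let $k$ be the smallest positive entry of $\alpha$. We put $g=\infty$ if $\beta=\varnothing$, and $k=\infty$ if $\alpha$ has no positive entry. This agrees with the notation of Theorem \ref{thm:rect}.

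Let $x\in\ZZ^r$ be such that $\lambda+x$ is a partition, and let $y$ be a partition with at most $s$ parts. Define
\[
\lambda[x,y]=(\lambda+x)\cup y'.
\]
By \eqref{eq:standing}, this shape is obtained from $\lambda$ by adding $x_u$ boxes to row $u$ and $y_c$ boxes to column $c$. The vector $x$ affects only the \textit{arm}, which lies to the right of column $s$ in the top $r$ rows. The vector $y$ affects only the \textit{leg}, which lies below row $\ell$ in the first $s$ columns. We have $\lambda^{(n)}=\lambda[n\alpha,n\gamma]$.

Fix $n\ge1$ and $i\ge0$. We may assume that $\lambda^{(n-1)}$ and $\lambda^{(n+i+1)}$ are partitions, since otherwise $F_{n,i}$ is a product of Schur functions or zero. We consider pairs $(\lambda[x,y],\lambda[X,Y])$ with
\[
x+X=(2n+i)\alpha,\qquad y+Y=(2n+i)\gamma .
\]
Such a pair is determined by $d=X-x$ and $e=Y-y$, and we write $\pr de$ for the product of its two Schur functions. Then
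\begin{equation}\label{eq:goal}
F_{n,i}=\pr{i\alpha}{i\gamma}-\pr{(i+2)\alpha}{(i+2)\gamma}.
\end{equation}

Let $\rho_+$ be the largest number of boxes of $\lambda^{(n+i+1)}\setminus\lambda^{(n-1)}$ in one column of the arm. Define $\rho_-$ in the same way from $\lambda^{(n-1)}\setminus\lambda^{(n+i+1)}$. A row contributes to at most one of these two sets, so $\rho_++\rho_-\le r$. The following facts can be read off from the diagrams.

\begin{itemize}
\item[(R)] The first $r$ row differences are the entries of $d$. The others lie in $[0,s]$ if $e\ge0$, and are nonpositive if $e\le0$. Apply to the rows a contraction that fixes these other differences. Then $d$ is replaced by its image and $e$ is unchanged.
\item[(C)] The first $s$ column differences are the entries of $e$. The others lie in $[-\rho_-,\rho_+]$ if each $d_u$ is between $0$ and $(i+2)\alpha_u$, and are nonpositive if $d\le0$. Apply to the columns a contraction that fixes these other differences. Then $e$ is replaced by its image and $d$ is unchanged.
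\end{itemize}

So the leg obstructs a move of the arm only when their differences have the same sign, and vice versa. Our plan is to reverse the sign of one of them, move the other freely, and then restore the sign.

\subsection{Sufficient conditions}

\begin{lemma}\label{lem:moves}
Let $t,p\ge0$ be integers and let $w$ be a vector of nonnegative integers. Each of the following rules, applied to the positive entries $w_u$, extends the identity map of $\{z\in\ZZ: z\le t\}$ to a contraction.
\begin{enumerate}
\item[\textup{(S)}] $(i+2)w_u\mapsto iw_u$, provided that $(i+1)w_u\ge t$ for all positive entries.
\item[\textup{(F)}] $(i+2)w_u\mapsto-iw_u-2p$, provided that $w_u\ge t+p$ for all positive entries.
\end{enumerate}
If all positive entries of $w$ are equal, these contractions are restrictions of folds.
\end{lemma}

\begin{proof}
In both cases $(i+2)w_u>t$, so the map is well defined. It preserves parity, and it multiplies distances between the new points by $i/(i+2)$. Now let $z\le t$. In case (S), the inequality $|iw_u-z|\le(i+2)w_u-z$ is equivalent to $z\le(i+1)w_u$. In case (F), the inequality $|iw_u+2p+z|\le(i+2)w_u-z$ is equivalent to $z\le w_u-p$. Both hold by hypothesis. If every positive entry equals $w_0$, then (S) agrees with the fold at $(i+1)w_0$, and (F) agrees with the fold at $w_0-p$.
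\end{proof}

\begin{prop}\label{prop:sufficient}
The function $F_{n,i}$ is Schur positive in each of the following cases:
\begin{enumerate}[(a)]
\item $(i+1)k\ge s$ and $(i+1)g\ge\rho_+$;
\item $g\ge\rho_++\rho_-$;
\item $\alpha\ge0$ and $k\ge s$.
\end{enumerate}
\end{prop}

\begin{proof}
Every step below applies a contraction to the rows or to the columns. Its effect is given by (R) or (C), and the inequality comes from Theorem \ref{thm:speyer}. When $\alpha=(k^r)$ and $\beta=(s^g)$, every contraction is a fold or the mirror of a fold, so Lemma \ref{lem:fold} suffices.

Write $\alpha=\alpha_+-\alpha_-$, where $\alpha_\pm\ge0$ have disjoint supports, and put $d^0=(i+2)\alpha_+-i\alpha_-$. First apply to the rows the mirror of (S), with $w=\alpha_-$ and $t=0$. It fixes all nonnegative differences, so
\[
\pr{(i+2)\alpha}{(i+2)\gamma}\le\pr{d^0}{(i+2)\gamma}.
\]
By \eqref{eq:goal}, it remains to show that the right side is at most $\pr{i\alpha}{i\gamma}$.

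(a) Apply (S) to the columns with $w=\gamma$ and $t=\rho_+$. Then apply (S) to the rows with $w=\alpha_+$ and $t=s$. This gives
\[
\pr{d^0}{(i+2)\gamma}\le\pr{d^0}{i\gamma}\le\pr{i\alpha}{i\gamma}.
\]

(b) Let $e^0$ be the vector with entries $-i\gamma_c-2\rho_-$. Apply (F) to the columns with $w=\gamma$, $t=\rho_+$ and $p=\rho_-$, which replaces $(i+2)\gamma$ by $e^0$. Since $e^0\le0$, we may now apply (S) to the rows with $w=\alpha_+$ and $t=0$. Finally, apply to the columns the mirror of the fold at $\rho_-$. This map is $z\mapsto\max(z,-2\rho_--z)$. It fixes $[-\rho_-,\rho_+]$ and sends $e^0$ to $i\gamma$. Altogether,
\[
\pr{d^0}{(i+2)\gamma}\le\pr{d^0}{e^0}\le\pr{i\alpha}{e^0}\le\pr{i\alpha}{i\gamma}.
\]

(c) Here $d^0=(i+2)\alpha$. Apply (F) to the rows with $w=\alpha$, $t=s$ and $p=0$. Since $-i\alpha\le0$, we may then apply (S) to the columns with $w=\gamma$ and $t=0$. Finally, apply $z\mapsto|z|$, the mirror of the fold at $0$, to the rows. We obtain
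\[
\pr{(i+2)\alpha}{(i+2)\gamma}\le\pr{-i\alpha}{(i+2)\gamma}\le\pr{-i\alpha}{i\gamma}\le\pr{i\alpha}{i\gamma}.\qedhere
\]
\end{proof}

\begin{example}
Let $\lambda=(2,2,2)$, $\alpha=(1,1)$, $\beta=(2,2)$ and $n=i=1$. Case (b) applies. Its three steps act on the columns, the rows and the columns, and they give
\[
s_{(2^3)}\,s_{(5^2,2^7)}
\le s_{(2^7)}\,s_{(5^2,2^3)}
\le s_{(3^2,2^5)}\,s_{(4^2,2^3)}
\le s_{(3^2,2^3)}\,s_{(4^2,2^5)}.
\]
In the two middle products, the shape with the longer arm has the shorter leg.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In case (1) we have $k=\infty$ and $\rho_+=0$, so Proposition \ref{prop:sufficient}(a) applies. Case (2) is Proposition \ref{prop:sufficient}(c). In case (3) we have $g\ge r\ge\rho_++\rho_-$, so part (b) applies. If $i+1\ge\max(r,s)$, then part (a) applies to any $\alpha$ and $\beta$, because $k,g\ge1$ and $\rho_+\le r$.

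In case (4) we may therefore assume $i+2\le\max(r,s)$. For $1\le u<r$ we get
\[
\lambda_{u+1}+(n+i+1)\alpha_{u+1}\le\lambda_u+(n-1)\alpha_{u+1}\le\lambda_u+(n-1)\alpha_u .
\]
So the arm boxes of $\lambda^{(n+i+1)}\setminus\lambda^{(n-1)}$ form a horizontal strip. Hence $\rho_+\le1$ and $\rho_-=0$, and part (b) applies.
\end{proof}

\subsection{An obstruction}

We find a box that lies in a constituent of one product but in no constituent of the other. Part (1) of the next lemma is a special case of the forbidden-box criterion of Guti\'errez--Rosas \cite{GR}. Both parts are standard.

\begin{lemma}\label{lem:box}
Let $B=(W^H)$ be a rectangle, and let $\mu,\nu$ be partitions.
\begin{enumerate}[(1)]
\item If $\mu_1<W$ and $\ell(\nu)<H$, then no $s_\theta$ with $\theta\supseteq B$ occurs in $s_\mu s_\nu$.
\item If the rotation of $B\setminus\nu$ by $180^\circ$ fits inside $\mu$, then some $s_\theta$ with $\theta\supseteq B$ occurs in $s_\mu s_\nu$.
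\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $s_\theta$ occurs, and take a Littlewood--Richardson tableau of shape $\theta/\mu$ and content $\nu$. It fills all of column $W$ of $\theta$ with distinct entries from $1,\ldots,H-1$. So that column has fewer than $H$ boxes.

(2) Let $\bar\nu=\nu\cap B$, and let $\kappa\subseteq\mu$ be the rotation of $B\setminus\nu$. Since $s_{B/\bar\nu}=s_\kappa$, the function $s_B$ occurs in $s_\kappa s_{\bar\nu}$. The operator $\partial=s_1^\perp$, which removes one box in all possible ways, is a derivation. Hence, for $M=|\mu|+|\nu|-|B|$, the function $\partial^M(s_\mu s_\nu)$ is a sum of products of Schur functions, and one of them is $s_\kappa s_{\bar\nu}$. So $s_B$ occurs in $\partial^Ms_\theta$ for some constituent $s_\theta$ of $s_\mu s_\nu$, and then $\theta\supseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Here $\rho_-=0$ and $\rho_+\le r$. If \eqref{eq:threshold} holds, then Proposition \ref{prop:sufficient} applies.

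Suppose \eqref{eq:threshold} fails. Then $k<s$ and $g<r$, and at least one of $(i+1)k<s$ and $(i+1)g<r$ holds. So we can choose $(p,p')$, equal to $(1,i+1)$ or $(i+1,1)$, with
\[
pk<s,\qquad p'g<r.
\]
Let $\lambda=(m^\ell)$ be any rectangle satisfying \eqref{eq:standing}, so that $m\ge s$ and $\ell>r$. Put
\[
W=m+pk+1,\qquad H=\ell+p'g+1,\qquad B=(W^H).
\]
The shape $\lambda^{(p)}$ has $W-1$ columns, and $\lambda^{(p')}$ has $H-1$ rows. By Lemma \ref{lem:box}(1), no constituent of $s_{\lambda^{(1)}}s_{\lambda^{(i+1)}}$ contains $B$.

On the other hand,
\[
\lambda^{(i+2)}=\bigl((m+(i+2)k)^r,\ m^{\ell-r},\ s^{(i+2)g}\bigr).
\]
We have $W\le m+(i+2)k$ and $H\le\ell+(i+2)g$. So the rotation of $B\setminus\lambda^{(i+2)}$ is the partition
\[
\bigl((W-s)^{p'g+1},\ (pk+1)^{\ell-r}\bigr).
\]
It has $m+pk+1-s\le m$ columns and $\ell+p'g+1-r\le\ell$ rows, so it fits inside $\lambda^{(0)}$. By Lemma \ref{lem:box}(2), some constituent of $s_{\lambda^{(0)}}s_{\lambda^{(i+2)}}$ contains $B$. Its coefficient in $F_{1,i}$ is negative.

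For the last assertion, note that when $i=0$, condition \eqref{eq:threshold} says exactly that $k\ge s$ or $g\ge r$. The rectangle $\lambda$ can be taken as tall and as wide as we like.
\end{proof}

\section{The quantum Pascal triangle}

\subsection{A product formula}

For $P=(a,b)\in\ZZ^2$, put $G(P)=G(a,b)=\qb{a+b}{a}$. This is symmetric in $a$ and $b$, and it vanishes unless $a,b\ge0$. When $a,b\ge0$,
\begin{equation}\label{eq:Gh}
G(a,b)=h_a(q^{b},q^{b-2},\ldots,q^{-b}).
\end{equation}
Characters are closed under sums and products. Every Schur function evaluated at $q^{b},q^{b-2},\ldots,q^{-b}$ is a character, since it comes from applying a Schur functor to a representation of $SL_2$. In particular, $G(a,b)$ is a character.

The next lemma is the $q$-Pfaff--Saalsch\"utz identity, in the form that arises from Stanley's theorem on shuffles of two words \cite{St}. What matters to us is that no stray powers of $q$ appear in the quantum normalization, so we give a proof.

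\begin{lemma}\label{lem:saal}
Suppose $a\ge0$, $b\ge b'\ge0$ and $a'\ge b-b'$. Then
\[
G(a,b)\,G(a',b')=\sum_{c\ge0}G(a+a',c)\;G(b'-c,\,a'-b+c)\;G(b-c,\,a-b'+c).
\]
\end{lemma}

\begin{proof}
We use the following identity, valid for all integers $X,Y,Z$:
\begin{equation}\label{eq:three}
[X][Y]+[Z][X+Y+Z]=[X+Z][Y+Z].
\end{equation}
We induct on $a$. For $a=0$, only $c=b'$ contributes, and both sides equal $G(a',b')$.

Assume the formula holds for $a$. Put $N=a+a'$ and
\[
C_c=G(b'-c,a'-b+c)\,G(b-c,a-b'+c).
\]
For $c\ge0$ we have
\[
[N+1]\,G(N+1,c)=[N+c+1]\,G(N,c),\qquad [N+1]\,G(N+1,c-1)=[c]\,G(N,c).
\]
So \eqref{eq:three} with $(X,Y,Z)=(c,\,a'-b+c,\,a+b+1-c)$ gives
\[
[a+b+1]\,G(N,c)=[a+b+1-c]\,G(N+1,c)+[a'-b+c]\,G(N+1,c-1).
\]
Multiply the formula for $a$ by $[a+b+1]$. Since $[a+b+1]G(a,b)=[a+1]G(a+1,b)$, we get
\[
[a+1]\,G(a+1,b)\,G(a',b')=\sum_{c\ge0}G(N+1,c)\,E_c,
\]
where $E_c=[a+b+1-c]\,C_c+[a'-b+c+1]\,C_{c+1}$.

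Fix $c$ and put $x=b-c$, $y=a+1-b'+c$, $x'=b'-c$ and $y'=a'-b+c$. Then $x+y\ge1$ and
\[
E_c=[x+y+x']\,G(x,y-1)\,G(x',y')+[y'+1]\,G(x-1,y)\,G(x'-1,y'+1).
\]
The following relations hold, including when some of the arguments are negative:
\begin{gather*}
[x+y]\,G(x,y-1)=[y]\,G(x,y),\qquad [x+y]\,G(x-1,y)=[x]\,G(x,y),\\
[y'+1]\,G(x'-1,y'+1)=[x']\,G(x',y').
\end{gather*}
Using them and then \eqref{eq:three}, we find
\[
E_c=\frac{[y][x+y+x']+[x][x']}{[x+y]}\,G(x,y)\,G(x',y')=[x'+y]\,G(x,y)\,G(x',y').
\]
Since $x'+y=a+1$, dividing by $[a+1]$ gives the formula for $a+1$.
\end{proof}

\subsection{Euclid's algorithm}

For $P,v\in\ZZ^2$ and $i\ge0$, define
\[
D_v(P,i)=G(P)\,G(P+iv)-G(P-v)\,G(P+(i+1)v).
\]
We expand both products by Lemma \ref{lem:saal}. The result is a sum of differences of the same form, taken in a new direction. This step is Burge's transformation \cite{Burge}, which was iterated along continued fractions in \cite{FLW} to obtain polynomial identities for Virasoro characters. Proving unimodality through a recursion whose terms all have the same center is an idea of O'Hara and Zeilberger \cite{OH,Ze}.

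\begin{prop}\label{prop:euclid}
Let $v=(p,-m)$ with $p\ge m\ge0$, and let $\tilde v=(m,m-p)$. Write $P=(a,b)$ and $P+iv=(a',b')$. If $G(P-v)\,G(P+(i+1)v)\ne0$, then
\[
D_v(P,i)=\sum_{c\ge0}G(a+a',c)\;D_{\tilde v}(P_c,i),\qquad\text{where } P_c=(b'-c,\ a'-b+c).
\]
\end{prop}

\begin{proof}
The points $P-v=(a-p,b+m)$ and $P+(i+1)v=(a'+p,b'-m)$ have nonnegative coordinates. So do $P$ and $P+iv$, which lie between them. Moreover,
\[
a'\ge ip\ge im=b-b',\qquad a'+p\ge(i+2)p\ge(i+2)m=(b+m)-(b'-m).
\]
Hence Lemma \ref{lem:saal} applies to both products. The first coordinates add up to $a+a'$ in each of them, so the factor $G(a+a',c)$ is the same in the two expansions.

Using $a'=a+ip$ and $b'=b-im$, we compute
\begin{align*}
P_c+i\tilde v&=\bigl(b-c,\ a-b'+c\bigr),\\
P_c-\tilde v&=\bigl((b'-m)-c,\ (a'+p)-(b+m)+c\bigr),\\
P_c+(i+1)\tilde v&=\bigl((b+m)-c,\ (a-p)-(b'-m)+c\bigr).
\end{align*}
So the remaining factors are $G(P_c)\,G(P_c+i\tilde v)$ in the first expansion, and they are $G(P_c-\tilde v)\,G(P_c+(i+1)\tilde v)$ in the second.
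\end{proof}

\begin{thm}\label{thm:directions}
If $v=(v_1,v_2)$ satisfies $v_1v_2\le0$, then $D_v(P,i)$ is a character for all $P\in\ZZ^2$ and $i\ge0$.
\end{thm}

\begin{proof}
We induct on $|v_1|+|v_2|$. We have $D_v(P,i)=D_{-v}(P+iv,i)$, and $D_v(P,i)$ is unchanged if we exchange the two coordinates of both $P$ and $v$. So we may assume $v=(p,-m)$ with $p\ge m\ge0$. If $G(P-v)\,G(P+(i+1)v)=0$, then $D_v(P,i)$ is a product of characters. Assume otherwise, and write $P=(a,b)$ and $a'=a+ip$.

Suppose $m=0$. Then $a'\ge a\ge p$ and $b\ge0$. By \eqref{eq:Gh}, $D_v(P,i)$ is the value at $q^b,q^{b-2},\ldots,q^{-b}$ of
\[
h_ah_{a'}-h_{a-p}h_{a'+p}=\sum_{t=0}^{p-1}s_{(a'+t,\,a-t)},
\]
where the equality follows from the Jacobi--Trudi formula by telescoping. So it is a character.

Suppose $m>0$. The vector $\tilde v=(m,m-p)$ satisfies the hypothesis of the theorem, and $|\tilde v_1|+|\tilde v_2|=p<p+m$. By induction, each $D_{\tilde v}(P_c,i)$ is a character. Proposition \ref{prop:euclid} then writes $D_v(P,i)$ as a finite sum of products of characters.
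\end{proof}

\begin{example}
Take $P=(3,2)$, $v=(2,-1)$ and $i=0$. Then $\tilde v=(1,-1)$ and $P_c=(2-c,1+c)$. The terms $c=0,1,2$ give
\[
\qb52^2-\qb41\qb61=\bigl([5]+[1]\bigr)+[7]\bigl([5]+[1]\bigr)+\qb82 .
\]
At $q=1$ this reads $100-24=6+42+28$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:pascal}]
The $j$-th term of the sequence is $G(P+jv)$, where $P=(k,n-k)$ and $v=(w,-u-w)$. If $w\ge1$, then $u+w\ge0$. Hence $v_1v_2\le0$ in all cases. The differences that define strong Schur log-concavity are $D_v(P+jv,i)$ for $j\ge1$ and $i\ge0$, and these are characters by Theorem \ref{thm:directions}.
\end{proof}

\begin{remark}
The range of directions in Theorem \ref{thm:directions} cannot be enlarged. The degree of $G(a,b)$ is $ab$. So if $v_1v_2>0$ and the subtracted product is nonzero, its degree exceeds that of the other product by $2(i+1)v_1v_2$, and the leading coefficient of $D_v(P,i)$ is $-1$.

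It would be interesting to know whether all Temperley--Lieb immanants of the matrices $\bigl(G(P+(b_u-a_w)v)\bigr)_{u,w}$ are characters, for $v_1v_2\le0$ and weakly decreasing sequences $(b_u)$ and $(a_w)$. Theorem \ref{thm:TL} gives this for $v=(1,0)$ and $v=(1,-1)$. For the other directions we have proved it only for matrices of order two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Burge} W.~H. Burge, \textit{Restricted partition pairs}, J. Combin. Theory Ser. A \textbf{63} (1993), 210--222.

\bibitem{Bu} L.~M. Butler, \textit{The $q$-log-concavity of $q$-binomial coefficients}, J. Combin. Theory Ser. A \textbf{54} (1990), 54--63.

\bibitem{FLW} O.~Foda, K.~S.~M. Lee and T.~A. Welsh, \textit{A Burge tree of Virasoro-type polynomial identities}, Internat. J. Modern Phys. A \textbf{13} (1998), 4967--5012.

\bibitem{GK} \'A.~Guti\'errez and C.~Krattenthaler, \textit{Schur log-concavity and the quantum Pascal triangle}, arXiv:2509.22648.

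\bibitem{GR} \'A.~Guti\'errez and M.~H. Rosas, \textit{Necessary conditions for the positivity of Littlewood--Richardson and plethystic coefficients}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023).

\bibitem{Ha} M.~Haiman, \textit{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem{Kr} C.~Krattenthaler, \textit{On the $q$-log-concavity of Gaussian binomial coefficients}, Monatsh. Math. \textbf{107} (1989), 333--339.

\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, \textit{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem{LN} T.~Le and S.~Nguyen, \textit{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem{NP25} S.~Nguyen and P.~Pylyavskyy, \textit{Temperley--Lieb crystals}, Int. Math. Res. Not. (2025).

\bibitem{NP26} S.~Nguyen and P.~Pylyavskyy, \textit{Temperley--Lieb immanants of ribbon decomposition matrices}, arXiv:2605.12880.

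\bibitem{OH} K.~M. O'Hara, \textit{Unimodality of Gaussian coefficients: a constructive proof}, J. Combin. Theory Ser. A \textbf{53} (1990), 29--52.

\bibitem{Ok} A.~Okounkov, \textit{Log-concavity of multiplicities with application to characters of $U(\infty)$}, Adv. Math. \textbf{127} (1997), 258--282.

\bibitem{RS05} B.~Rhoades and M.~Skandera, \textit{Temperley--Lieb immanants}, Ann. Comb. \textbf{9} (2005), 451--494.

\bibitem{RS06} B.~Rhoades and M.~Skandera, \textit{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem{Sa} B.~E. Sagan, \textit{Log concave sequences of symmetric functions and analogs of the Jacobi--Trudi determinants}, Trans. Amer. Math. Soc. \textbf{329} (1992), 795--811.

\bibitem{Sp} D.~E. Speyer, \textit{$L$-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

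\bibitem{St} R.~P. Stanley, \textit{Ordered structures and partitions}, Mem. Amer. Math. Soc. \textbf{119} (1972).

\bibitem{SW} X.-T. Su and Y.~Wang, \textit{On unimodality problems in Pascal's triangle}, Electron. J. Combin. \textbf{15} (2008), R113.

\bibitem{Ze} D.~Zeilberger, \textit{Kathy O'Hara's constructive proof of the unimodality of the Gaussian polynomials}, Amer. Math. Monthly \textbf{96} (1989), 590--602.

\end{thebibliography}

\end{document}
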